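\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\OL{\mathcal{O}}
\def\Ob{\overline{\mathcal{O}}}
\def\Eb{\overline{E}}
\def\m{\mathfrak{m}}
\def\eps{\epsilon}
\def\rhobar{\overline{\rho}}
\def\rbar{\overline{r}}
\def\FF{\mathcal{F}}
\def\WW{\mathcal{W}}
\def\MM{\mathcal{M}}
\def\LL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\GL{\mathrm{GL}}
\def\Frob{\mathrm{Frob}}
\def\univ{\mathrm{univ}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\st}{st}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
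\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Torsion modularity in weight one with ramification at $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>2$. Under a Taylor--Wiles hypothesis, we show that an odd two-dimensional
representation of $G_{\Q}$ modulo $p^n$ which has a potentially unramified lift locally
at $p$ comes from a Katz modular form of weight one, whose level at $p$ does not depend
on $n$. Wild ramification is allowed. We also construct weight one eigenforms modulo
$p^n$, with prescribed behaviour at $p$, which are congruent to no classical form of
weight one.
\end{abstract}

\maketitle

\section{Introduction}

Modularity lifting in weight one is much better understood in characteristic zero than
for torsion representations. In characteristic zero, the theorem of Buzzard and
Taylor~\cite{BT} was extended to representations ramified at $p$ by Buzzard~\cite{Buz},
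and to arbitrary finite ramification at $p$ by Pilloni and Stroh~\cite{PS};
Pan~\cite{Pan} found another proof using Sen theory. A representation modulo $p^n$ need
not lift to an Artin representation, and so is not covered by these results. For such
representations, Calegari and Geraghty~\cite{CG} (at minimal level) and
Calegari~\cite{Cal} (at non-minimal level) proved modularity by Katz forms, assuming that
the representation is unramified at $p$. Our purpose is to remove this assumption. We know
of no earlier theorem which produces weight one forms modulo $p^n$, at a level
independent of $n$, from torsion representations wildly ramified at $p$.

Fix a prime $p>2$ and a finite extension $E/\Q_p$, with integers $\OL$, uniformizer
$\varpi$ and residue field $k$. Write $I_p\subset G_p$ for the inertia and decomposition
groups at $p$. Let $\rhobar:G_{\Q}\to\GL_2(k)$ be continuous, and consider the condition:
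\begin{enumerate}
\item[(TW)] $\rhobar$ is odd, its restriction to $G_{\Q(\zeta_p)}$ is absolutely
irreducible, and, if $p=3$, the projective image of this restriction is not $A_4$.
\end{enumerate}
Let $\Sigma$ be a finite set of primes different from $p$ such that $\rhobar$ is
unramified outside $\Sigma_p=\Sigma\cup\{p\}$. Put
$$N=\prod_{\ell\in\Sigma}\ell^{\,2+\mathrm{sw}_\ell(\rhobar)},$$
where $\mathrm{sw}_\ell$ is the Swan conductor. We always take $\Sigma$ large enough that
$N\ge5$. Let $X_s$ be the Katz--Mazur curve over $\Z_p$ of level
$\Gamma_1(N)\cap\Gamma(p^s)$.

A \emph{coefficient ring} is a complete local Noetherian $\OL$-algebra with residue
field $k$. A lift $\rho$ of $\rhobar$ to a coefficient ring $A$ is \emph{modular of weight
one on $X_s$} if there is a Katz cusp form $f$ of weight one on $X_s$ with coefficients
in $A$, whose reduction modulo $\m_A$ is non-zero, such that
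$T_\ell f=\tr\rho(\Frob_\ell)f$ for all $\ell\nmid Np$. Such an $f$ generates a free
$A$-module, so it determines $\rho$.

\begin{theorem}\label{thm:example}
Let $\rho:G_{\Q}\to\GL_2(\OL/\varpi^n)$ be continuous and unramified outside $\Sigma_p$,
and suppose that $\rhobar$ satisfies \emph{(TW)}. Suppose that $\rho|G_p$ is the reduction
of a representation $r:G_p\to\GL_2(\OL)$ with $r(I_p)$ finite. Then $\rho$ is modular of
weight one on $X_s$, for an integer $s$ which depends only on $r|I_p$.
\end{theorem}

The representation $\rhobar|G_p$ may be irreducible, scalar, or non-split, and there is no
condition at the primes in $\Sigma$. Our main theorem allows general coefficients and
specifies $s$. Let $K$ be either $\Q_p\times\Q_p$ or a quadratic extension of $\Q_p$. By
class field theory, a character $\chi$ of $K^\times$ with values in a coefficient ring
gives a two-dimensional representation $\Ind\chi$ of $G_p$. When $K$ is split, this is a
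sum of two characters.

\begin{theorem}\label{thm:main}
Let $\chi_0:K^\times\to\OL^\times$ have finite order. Let $s\ge1$ be such that the smooth
representation of $\GL_2(\Q_p)$ attached to $\Ind\chi_0$ has a non-zero vector fixed by
$1+p^sM_2(\Z_p)$. Let $B$ be a reduced $\OL$-flat coefficient ring, and let
$r:G_p\to\GL_2(B)$ be continuous and such that:
\begin{enumerate}
\item $r(I_p)$ is finite;
\item $\tr r=\tr\Ind\chi$, where $\chi:K^\times\to B^\times$ is a character with
$\chi/\chi_0$ unramified and congruent to $1$ modulo $\m_B$.
\end{enumerate}
Let $B\to A$ be a map of coefficient rings. Let $\rho:G_{\Q}\to\GL_2(A)$ be continuous and
unramified outside $\Sigma_p$, with $\rho|G_p=r\otimes_BA$, and suppose that $\rhobar$
satisfies \emph{(TW)}. Then $\rho$ is modular of weight one on $X_s$.
\end{theorem}

Thus $\rho$ occurs at the level where a classical form with the same ramification at $p$
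would occur. The case $A=\OL$ is known~\cite{PS}; what is new is the case where $A$ has
torsion.

\subsection{Deduction of Theorem~\ref{thm:example}}
Let $\OL'$ be the ring of integers of a finite extension of $E$. If
$\rho\otimes_{\OL}\OL'$ is modular of weight one on $X_s$, then so is $\rho$: write the
form in an $\OL$-basis of $\OL'$, and take a coordinate which is non-zero modulo $\m_A$.
So $\OL$ may be enlarged in either theorem. Since $p$ is odd, after doing so the
semisimplification of $r\otimes E$ has the form $\Ind\chi$, with $\chi$ of finite order on
$\OL_K^\times$. Now apply Theorem~\ref{thm:main} with $B=\OL$.

\medskip

Our method also produces torsion forms which characteristic zero does not explain.

\begin{theorem}\label{thm:torsion}
Let $r:G_p\to\GL_2(\OL)$ have semisimple reduction and finite image on $I_p$, and let $s$
be as in Theorem~\ref{thm:example}. For every $n\ge2$ there are an extension $\OL'$ of
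$\OL$, an integer $N_n$ prime to $p$, and a Katz eigenform of weight one and level
$\Gamma_1(N_n)\cap\Gamma(p^s)$ over $\OL'/p^n$, non-zero modulo the maximal ideal, with
the following properties. Its Galois representation restricts to $r \bmod p^n$ on $G_p$,
and its eigenvalues are not congruent modulo $p^n$, at almost all primes, to those of any
classical weight one eigenform of any level.
\end{theorem}

The arguments of~\cite{CG} and~\cite{Cal} compare weight one with higher weight by means of
the Hasse invariant and Frobenius, following Gross~\cite{Gro} and Wiese~\cite{Wie}. They
take place on a curve with good reduction at $p$. We compare weight one with weight two on
the curves $X_m$, for all $m$, and we never identify the condition of having weight one
directly. We show that it follows from a condition which is \emph{local at $p$}, and then
test that condition on theta series.

There are three steps. First, an eigenform on $X_m$ is determined by its eigenvalues and by
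its coefficients of $q^{p^j}$ at the various cusps. In weight two, we show that the linear
relations satisfied by these coefficients are defined over the local deformation ring
at $p$ (Theorem~\ref{thm:patch}). As in~\cite{Wil}, \cite[\S2]{Cal}, and the construction
of Emerton carried out in~\cite{Bao}, the $q$-expansion principle supplies generators of a
patched module, and this turns a modularity theorem in characteristic zero into an integral
one. Our local modules are built from Whittaker functions, much as Emerton and
Helm~\cite{EH} do away from $p$. Second, the Hodge--Tate map gives two forms $h_1,h_2$ of
weight one modulo $p^m$ with constant $q$-expansions; their use in place of the Hasse
invariant goes back to Scholze~\cite{Sch15}. If $\theta$ is a weight one theta series, then
$h_1\theta$ and $h_2\theta$ satisfy the local relations. So any $\rho$ with the same
restriction to $G_p$ has two forms of weight two with the same coefficients of $q^{p^j}$.
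Third, we divide these forms by $h_1$ and $h_2$. This costs one power of $p$, which we
recover by working at Taylor--Wiles level.

Globalizing a local representation by a CM form, and comparing a non-split residual
representation with its semisimplification, are devices used by Kisin~\cite{KisFM} and
Bao~\cite{Bao}. We need a version of the second which allows equal characters, and prove it
in \S\ref{sec:lattice}.

\begin{remark}
The theorems of~\cite{CG} and~\cite{Cal} are isomorphisms $R\simeq\mathbf{T}$. We prove
only modularity, that is, the passage from Galois representations to forms. We do not
determine the whole Hecke algebra of weight one on $X_s$.
\end{remark}

\section{Preliminaries}

Let $\eps$ be the cyclotomic character and $\Frob_\ell$ an arithmetic Frobenius. Let $\Ob$
be the ring of integers of $\Eb$. A \emph{point} of a coefficient ring is an $\OL$-algebra
map to $\Ob$. When we enlarge $\OL$ to $\OL'$, every coefficient ring is tensored with
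$\OL'$. We use two facts about a reduced $\OL$-flat coefficient ring $B$.
\begin{enumerate}
\item[(A)] The completed tensor product of two such rings is again reduced and $\OL$-flat
\cite[Lemma~2.6]{Cal}.
\item[(B)] Let $Z$ be a Zariski dense set of maximal ideals of the Jacobson ring $B[1/p]$.
Any map from $B$ to a finite coefficient ring factors through the image of $B$ in the
product of the residue fields at finitely many elements of $Z$. Indeed, the kernels of the
maps to these fields have zero intersection, and $B$ is compact.
\end{enumerate}
Fix a compatible system of roots of unity $\zeta_{p^m}\in\Eb$. Put
$Z_m=\Z_p[\zeta_{p^m}]$, and let $\sigma_u$ be the automorphism
$\zeta_{p^m}\mapsto\zeta_{p^m}^u$. Let $\psi$ be the character of $\Q_p/\Z_p$ with
$\psi(p^{-m})=\zeta_{p^m}$.

\subsection{Modular curves}
Let $Q$ be a finite set of primes $\ell\equiv1\bmod p$ not dividing $N$; we also write $Q$
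for their product. For $m\ge1$, consider the compactified moduli scheme over $\Z_p$ of
elliptic curves $\mathcal E$ with an embedding of $\mu_{NQ}$ and a Drinfeld basis
$(P_1,P_2)$ of $\mathcal E[p^m]$. Let $X_{Q,m}$ be its quotient by the prime-to-$p$ part of
$(\Z/Q)^\times$. The $p$-part $\Delta_Q$ acts freely on $X_{Q,m}$, and the quotient
$Y_{Q,m}$ has level $\Gamma_0(Q)$ at $Q$. For empty $Q$ both curves are $X_m$.

We use the following facts from~\cite{KM}. These curves are regular, and the maps which
forget level structure are finite and flat. The Weil pairing makes them schemes over $Z_m$.
As such they are smooth away from the supersingular points, and their geometric fibres are
connected and reduced. For $X$ one of these curves, with cuspidal divisor $C$, and for a
$\Z_p$-module $A$, put
$$\cS_\kappa(X,A)=H^0(X,\omega^\kappa(-C)\otimes_{\Z_p}A).$$

Let $g\in\GL_2(\Z/p^m)$. Evaluating a form $f$ on the Tate curve, with its standard
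$\mu_{NQ}$, the differential $dt/t$, and the basis $(\zeta_{p^m},q^{1/p^m})g$, gives a
$q$-expansion
$$\sum_{\nu\in p^{-m}\Z}a_\nu(f;g)\,q^\nu,\qquad a_\nu(f;g)\in A\otimes_{\Z_p}Z_m.$$
These cusps meet every component of the special fibre. Hence a section of any vector bundle
on $X$, with coefficients in any $A$, vanishes if its expansions at these cusps do. We call
this the $q$-expansion principle.

\begin{lemma}\label{lem:base}
The group $H^1(X,\omega^2(-C))$ is $p$-torsion free, and
$\cS_2(X,A)=\cS_2(X,\Z_p)\otimes A$.
\end{lemma}

\begin{proof}
On the generic fibre, the Kodaira--Spencer map is an isomorphism from $\omega^2(-C)$ to the
dualizing sheaf $\omega_{X/Z_m}$. At each of our cusps it sends $(dt/t)^2$ to
$dq/q=p^m\,d\log q^{1/p^m}$, and $q^{1/p^m}$ is a local parameter. So $p^{-m}$ times this
map is an isomorphism at every generic point of the special fibre. As $X$ is regular and
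both sheaves are invertible, it is an isomorphism everywhere. The geometric fibres are
connected and reduced, so $H^1(X,\mathcal O_X)$ is torsion free, and by duality so is
$H^1(X,\omega_{X/Z_m})$. The second claim follows.
\end{proof}

\subsection{Hecke operators}
For a prime $\ell\nmid pNQ$, let $T_\ell f=\ell^{-1}\sum_\phi\phi^*f$, where $\phi$ runs
over the isogenies of degree $\ell$ with source $\mathcal E$, and level structures are
pushed forward by $\phi$. Let $S_\ell f=\ell^{-1}[\ell]^*f$. For $\ell\mid NQ$, define
$T_\ell$ using only those $\phi$ which are injective on $\mu_{NQ}$, and put $S_\ell=0$. In
this case we also write $U_\ell$ for $T_\ell$. The usual computation on the Tate curve gives
$$a_\nu(T_\ell f;g)=a_{\ell\nu}(f;\diag(1,\ell)g)+a_{\nu/\ell}(S_\ell f;\diag(1,\ell^{-1})g).$$
An \emph{eigenform} is a form, possibly zero, on which all these operators act by given
scalars. If $\rho$ is a representation over $A$, an \emph{eigenform for $\rho$} is a form on
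$X_m$ on which $T_\ell$ and $S_\ell$ act by the trace and determinant of $\rho(\Frob_\ell)$
for $\ell\nmid Np$, and which is killed by $U_\ell$ for $\ell\mid N$.

For an $\OL$-module $A$, let $\FF_m(A)$ be the module of functions
$$W:\Z_{\ge-m}\times\GL_2(\Z/p^m)\to A\otimes_{\Z_p}Z_m
\quad\text{with}\quad W(j,\diag(u,1)g)=\sigma_uW(j,g).$$
We have $\FF_m(A)=\Hom_{\OL}(V_m,A)$ for a free $\OL$-module $V_m$. For $m\le m'$, inflation
and extension by zero give $\FF_m(A)\subset\FF_{m'}(A)$. Multiplication
$\Eb\otimes Z_m\to\Eb$ identifies $\FF_m(\Eb)$ with the space of all $\Eb$-valued functions.
A form $f$ defines an element
$$W_f\in\FF_m(A),\qquad W_f(j,g)=a_{p^j}(f;g).$$
Let $f$ be an eigenform, and let $\lambda(n)$ be the coefficients of the Dirichlet series
$\prod_{\ell\ne p}(1-T_\ell\ell^{-z}+S_\ell\ell^{-2z})^{-1}$ formed from its eigenvalues.
By induction on $n$,
\begin{equation}\label{eq:expansion}
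a_{np^j}(f;\diag(1,n)g)=\lambda(n)W_f(j,g)\qquad(p\nmid n).
\end{equation}

\begin{lemma}\label{lem:descent}
Let $f\in\cS_\kappa(X_{Q,m'},A)$ be an eigenform.
\begin{enumerate}
\item It is determined by its eigenvalues and by $W_f$. If these are defined over an
$\OL$-subalgebra $A_0$ of $A$, then so is $f$.
\item If $W_f\in\FF_m(A)$ with $1\le m\le m'$, then $f$ comes from $X_{Q,m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from~\eqref{eq:expansion} and the $q$-expansion principle for $A$ and
$A/A_0$. For (2), let $\mathrm{pr}:X_{Q,m'}\to X_{Q,m}$. Since $\mathrm{pr}$ is finite and
faithfully flat, $\mathrm{pr}_*\omega^\kappa/\omega^\kappa$ is a vector bundle.
By~\eqref{eq:expansion}, the expansion of $f$ at $g$ lies in $(A\otimes Z_m)[[q^{1/p^m}]]$
and depends only on $g\bmod p^m$. So the image of $f$ in this vector bundle (tensored
with $A$) has zero expansions, and vanishes. Thus $f$ comes from $X_{Q,m}$, where it is
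still cuspidal.
\end{proof}

\subsection{Local deformation rings and Whittaker functions}
Let $r:G_p\to\GL_2(\Eb)$. We say that $r$ has weight $\kappa=2$ if it is potentially
semistable with the Hodge--Tate weights of $\eps\oplus1$, and we put $\kappa=1$ if $r$ has
finite image. In both cases the local Langlands correspondence gives a representation
$\pi(r)$ of $\GL_2(\Q_p)$. We fix $\Eb\simeq\mathbf{C}$, and normalize the correspondence
so that, for a classical eigenform, it gives the component at $p$ of the associated unitary
automorphic representation. (In weight two this compatibility is proved in~\cite{Sai}.)
Class field theory is normalized accordingly, so that for characters of finite order
$\pi(\mu_1\oplus\mu_2)$ is the normalized induction of $\mu_1\otimes\mu_2$. When the
correspondence gives a character, we let $\pi(r)$ be the reducible principal series with
that character as its quotient. Then $\pi(r)$ always has a $\psi$-Whittaker model.

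Let $\WW_m(r)\subset\FF_m(\Eb)$ be the space of functions
$$(j,g)\longmapsto p^{j\kappa/2}\,w(\diag(1,p^{-j})g),$$
where $w$ runs over the vectors of the Whittaker model fixed by $1+p^mM_2(\Z_p)$. By the
Iwasawa decomposition, this function determines $w$.

\begin{lemma}\label{lem:classical}
Let $\rho$ be attached to a cuspidal newform of weight $\kappa\in\{1,2\}$.
\begin{enumerate}
\item If $f\in\cS_\kappa(X_{Q,m},\Eb)$ and $T_\ell f=\tr\rho(\Frob_\ell)f$ for almost all
$\ell$, then $W_f\in\WW_m(\rho|G_p)$.
\item Suppose that $\rho$ lifts $\rhobar$ and is unramified outside $\Sigma_p$. Then
$f\mapsto W_f$ is a bijection from the eigenforms for $\rho$ in $\cS_\kappa(X_m,\Eb)$ to
$\WW_m(\rho|G_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Fourier coefficients of $f$ are values of its adelic Whittaker function. By uniqueness
of Whittaker models, if $f$ is a pure tensor, then $W_f$ is the function attached to its
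component at $p$, multiplied by the Whittaker functional of its component away from $p$.
This proves (1).

For $\ell\in\Sigma$, the conductor exponent of $\rho$ is $2+\mathrm{sw}_\ell(\rhobar)-d$,
where $d$ is the degree of the Euler factor at $\ell$. By the theory of newforms, the local
invariants of level $N$ at $\ell$ have dimension $d+1$. The eigenvalues of $U_\ell$ on them
are $0$ and the $d$ reciprocal roots of the Euler factor, which are $p$-adic units. So the
kernel of $U_\ell$ is a line, and the two spaces in (2) have the same dimension. The map is
injective by Lemma~\ref{lem:descent}.
\end{proof}

Let $\rbar:G_p\to\GL_2(k)$, and let $R=R(\rbar)$ be its universal lifting ring, with no
condition on the determinant. Write $r_x$ for the representation at a point $x$.

\begin{df}\label{df:admissible}
An element $\sum a_i\otimes v_i$ of $(\Ob\otimes_{\OL}R)\otimes_{\OL}V_m$ is a
\emph{relation} if $\sum x(a_i)W(v_i)=0$ for every point $x$ of weight two and every
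$W\in\WW_m(r_x)$. Let $r$ be a lift of $\rbar$ to a finite coefficient ring $A$, and let
$W\in\FF_m(A)$. The pair $(r,W)$ is \emph{$m$-admissible} if the map
$\Ob\otimes R\otimes V_m\to\Ob\otimes A$ which it defines kills every relation.
\end{df}

Admissibility is preserved by maps of finite coefficient rings and by conjugation under
$\GL_2(\OL)$. It is unaffected by enlarging $\OL$.

\begin{lemma}\label{lem:family}
Fix $m$. After enlarging $\OL$, there are finitely many reduced $\OL$-flat quotients
$R^{(i)}$ of $R$, integers $d_i$, and linear maps $\Phi_i:V_m\to R^{(i)}[1/p]^{n_i}$ with
the following properties.
\begin{enumerate}
\item The $\Spec R^{(i)}$ are equidimensional of dimension $6$, and no two share a
component. Their union is a union of potentially semistable deformation spaces of weight
two.
\item At each point $x$ of $R^{(i)}$, the coordinates of $x\circ\Phi_i$ lie in
$\WW_m(r_x)$. They span a space of dimension at most $d_i$, and $d_i\le\dim\WW_m(r_x)$.
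\item The relations are generated over $\Ob$ by the kernel of the resulting map
$$\Phi:R\otimes V_m\to\bigoplus_iR^{(i)}[1/p]^{n_i}.$$
\item $\Spec R^{(i)}$ is the closure of a set of points defined by a condition on the
isomorphism class of $r_x\otimes\Eb$, and $x\circ\Phi_i$ depends only on this class.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many inertial types occur for $r$ with $\WW_m(r)\ne0$. For each of them take
the closure of the potentially crystalline points of that type. For each scalar type, take
also the closure of the points with non-zero monodromy. These are the $R^{(i)}$, and (1)
follows from~\cite[Theorems~3.3.4 and~3.3.8]{Kis08}. By~\cite[\S2.7]{Kis08}, the
Weil--Deligne representations of the $r_x$ form a family over $R^{(i)}[1/p]$. We produce
Whittaker functions with values in $R^{(i)}\otimes_{\OL}\Eb$ in each of the three possible
cases.

Suppose that the type is that of a principal series whose two characters are distinct on
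$\Z_p^\times$. The values of these characters at $p$ are then units of $R^{(i)}[1/p]$. The
integrals of~\cite[\S3]{JL} which span the Whittaker model are Laurent polynomials in these
values.

Suppose that the type is scalar and the points are potentially crystalline. Up to a fixed
twist, the Whittaker model is spanned by the translates of the spherical Whittaker
function. Its values are polynomials in the trace, the determinant and the inverse
determinant of Frobenius.

In the remaining case we use the twists of a fixed special or supercuspidal representation
by unramified characters $\mu_x$. Up to a constant, $\mu_x(p)^2$ is given by an element of
$1+\m_R$ coming from the determinant. As $p$ is odd, $\mu_x(p)$ can be taken to be a unit of
$R^{(i)}[1/p]$ which depends only on the class of $r_x$. At a point of the special family
where the monodromy vanishes, the special representation is a subrepresentation of
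$\pi(r_x)$.

In each case, average over $1+p^mM_2(\Z_p)$, and let $d_i$ be the dimension of the
invariants in a member of the family; it is the same for all members. We obtain a
collection of functions whose specializations at any $x$ lie in $\WW_m(r_x)$. For every
point $x$ of weight two with $\WW_m(r_x)\neq0$, one of these collections spans
$\WW_m(r_x)$. Choose finitely many functions which span the $i$th collection at each generic
point of the reduced ring $R^{(i)}\otimes\Eb$. An element killing these kills the whole
collection. Enlarge $\OL$ so that they are defined over $E$, and take them as the
coordinates of $\Phi_i$. Properties (2), (3) and (4) follow.
\end{proof}

We write $\MM$ for the image of $\Phi$.

\subsection{Changing the lattice}\label{sec:lattice}
Theta series will only give us one lattice in each local representation. The next lemma
will let us reach the others. Let
$r=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right):G_p\to\GL_2(\OL)$, and suppose
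that $c$ is divisible by a non-zero element $\delta\in\varpi\OL$. Put
$$B_\delta=\OL[[t,t']]/(tt'-\delta),\qquad
r_\delta=\begin{pmatrix}a&tb\\t'\delta^{-1}c&d\end{pmatrix}.$$
Then $r_\delta$ is a representation over $B_\delta$, whose reduction $\rbar_0$ is the
diagonal part of $\rbar$.

\begin{lemma}\label{lem:lattice}
Let $W\in\FF_m(\OL/p^m)$. If $(r_\delta,W)$ is $m$-admissible over every finite quotient of
$B_\delta/p^m$, then $(r,W)$ is $m$-admissible over $\OL/p^m$.
\end{lemma}

\begin{proof}
Let $R_0=R(\rbar_0)$ and $R=R(\rbar)$, and enlarge $\OL$ so that Lemma~\ref{lem:family}
holds for both. Conjugation by the torus $\diag(*,1)$ fixes $\rbar_0$, and so grades each
$R_0/\m^n$. The upper right, diagonal and lower left entries of the universal lift have
degrees $1$, $0$ and $-1$. Let $P_j\subset R_0$ be the limit of the parts of degree $j$, and
let $P=\bigoplus_jP_j$. The ring $R_0$ is topologically generated by finitely many matrix
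entries. So $P_0$ is a coefficient ring, each $P_j$ is finite over it, and $P$ is generated
over it by finitely many entries. In particular $P$ is excellent.

We claim that $R$ is the completion of $P$ at a maximal ideal. Let $A$ be a finite
coefficient ring. A map $P\to A$ which is local on $P_0$ gives a continuous representation
over $A$, and is determined by it. Conversely, let
$\left(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\right)$ lift $\rbar$ to $A$. Consider
the graded ring $A'=A[t,\m_At^{-1}]\subset A[t^{\pm1}]$, with homogeneous maximal ideal
$\mathfrak n$. The representation
$\left(\begin{smallmatrix}a'&tb'\\t^{-1}c'&d'\end{smallmatrix}\right)$ lifts $\rbar_0$, and
gives compatible graded maps $P\to A'/\mathfrak n^n$. Since $\m_A$ is nilpotent,
$\mathfrak n^n$ is zero in any given degree for large $n$. We thus get a map $P\to A'$.
Putting $t=1$ gives a map $P\to A$ which induces the given lift. This proves the claim, and
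so $R$ is flat over $P$.

Take the data of Lemma~\ref{lem:family} for $\rbar_0$. By part (4), the kernel of
$R_0\to R_0^{(i)}$ is generated by homogeneous elements, and $\Phi_i$ takes values in degree
zero. Let $P^{(i)}$ be the image of $P$ in $R_0^{(i)}$. We obtain a graded map
$$\Phi^P:P\otimes V_m\to\bigoplus_iP^{(i)}[1/p]^{n_i},$$
whose kernel consists of relations for $\rbar_0$.

Let $y\in R\otimes V_m$ be a relation for $\rbar$. We show that $y\in R\cdot\ker\Phi^P$. By
flatness, it suffices to show that $\Phi^P\otimes_PR$ kills $y$. The rings
$P^{(i)}\otimes_PR$ are reduced, by excellence, so we may check this at a point $x$ of one
of them. Choose $\tau\in\Ob$ of small positive valuation. Conjugating $r_x$ by
$\diag(\tau,1)$ gives a point $x'$ of $R_0$, with $x'=\tau^jx$ on $P_j$. Hence $x'$ is a
point of $R_0^{(i)}$, and $x\circ\Phi_i=x'\circ\Phi_i$. The coordinates of this map lie in
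$\WW_m(r_{x'})=\WW_m(r_x)$, so they kill $y$, as required.

It remains to show that $(r,W)$ kills a homogeneous element $y$ of $\ker\Phi^P$. The value
of $y$ on $(r_\delta,W)$ lies in a single graded piece of $(\OL/p^m)[t,t']/(tt'-\delta)$.
This piece injects into $B_\delta/p^m$, so the value is zero by hypothesis. Putting $t=1$
and $t'=\delta$ gives the value of $y$ on $(r,W)$.
\end{proof}

\subsection{Auxiliary level}
For the rest of this section, fix $m$ and a representation $\rhobar$ satisfying (TW). For
$v\in\Sigma_p$ let $R_v$ be the universal lifting ring of the restriction of $\rhobar$ to a
decomposition group at $v$. For $v\ne p$, it is reduced, $\OL$-flat, and equidimensional of
dimension $5$ \cite[Theorem~2.5]{Sho}. We take $\OL$ large enough that
Lemma~\ref{lem:family} holds for $R_p$, that $k$ contains the eigenvalues of $\rhobar$, and
that the components of all these local rings are geometrically irreducible and have
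$\OL$-points.

Suppose that for $\ell\in Q$ the matrix $\rhobar(\Frob_\ell)$ has distinct eigenvalues
$\alpha_\ell,\beta_\ell$. Let $R_Q$ represent the deformations of $\rhobar$ which are
unramified outside $\Sigma_p\cup Q$, and for which the character lifting $\alpha_\ell$ is
unramified at each $\ell\in Q$. Let $R_Q^\square$ be the version framed at $\Sigma_p$. It is
a power series ring over $R_Q$ in $4|\Sigma_p|-1$ variables. Let $\m_Q$ be the maximal ideal
of the abstract Hecke algebra which is attached to $\rhobar$, and which contains $U_\ell$
for $\ell\mid N$ and $U_\ell-\alpha_\ell$ for $\ell\in Q$. Put
$$M_Q=\Hom_{\OL}(\cS_2(X_{Q,m},\OL)_{\m_Q},\OL),\qquad
M_Q^\square=M_Q\otimes_{R_Q}R_Q^\square.$$
As in the proof of Lemma~\ref{lem:classical}, $U_\ell$ is zero on $M_Q$ for $\ell\mid N$. By
local-global compatibility, $R_Q$ acts on $M_Q$, and all the Hecke and diamond operators act
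through it. The action on $M_Q\otimes\Eb$ is semisimple, because $R_Q$ is generated by
traces. By Lemma~\ref{lem:base}, $\Hom_{\OL}(M_Q,A)=\cS_2(X_{Q,m},A)_{\m_Q}$. The map
$f\mapsto W_f$ is dual to a map $V_m\to M_Q$.

For $\ell\in Q$, let $\tilde\alpha_\ell,\tilde\beta_\ell\in R_\emptyset$ be the eigenvalues
of $\Frob_\ell$ lifting $\alpha_\ell,\beta_\ell$. If $f$ has level prime to $\ell$, define a
form of level $\Gamma_0(\ell)$ by $D_\ell f=T_\ell f-U_\ell f$. Put
$$\st=\prod_{\ell\in Q}(1-\tilde\alpha_\ell^{-1}D_\ell):
\cS_2(X_m,\OL)_{\m_\emptyset}\to\cS_2(Y_{Q,m},\OL)_{\m_Q}.$$
Since $U_\ell D_\ell=S_\ell$, the operator $U_\ell$ does act on the image by
$\tilde\alpha_\ell$.

\begin{lemma}\label{lem:aux}\leavevmode
\begin{enumerate}
\item We have $W_{\st f}=W_f$. The composite of $\st$ with the trace from $Y_{Q,m}$ to $X_m$
is multiplication by a unit of $R_\emptyset$.
\item $M_Q$ is free over $\OL[\Delta_Q]$, and $\st$ identifies its coinvariants with
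$M_\emptyset$.
\item The image of $V_m$ generates $M_\emptyset$ over $R_\emptyset$.
\item The map $R_p\otimes V_m\to M_Q^\square$ factors through $\MM$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exponents in the expansions of $D_\ell f$ are divisible by $\ell$, so $W_{\st f}=W_f$.
The traces of $f$ and $D_\ell f$ from level $\Gamma_0(\ell)$ are $(\ell+1)f$ and $T_\ell f$.
So the composite in (1) is $\prod(\ell-\tilde\beta_\ell/\tilde\alpha_\ell)$, which is a unit.

By Lemma~\ref{lem:base}, $H^1(\omega^2(-C))$ is torsion free on both $X_{Q,m}$ and
$Y_{Q,m}$. It is rationally dual to $H^0(\mathcal O)$, so it is Eisenstein and vanishes
at $\m_Q$. The Hochschild--Serre sequence for the \'etale cover $X_{Q,m}\to Y_{Q,m}$ then
gives $H^1(\Delta_Q,\cS_2(X_{Q,m},k)_{\m_Q})=0$, whence the freeness. Since
$\alpha_\ell\ne\beta_\ell$ and $\ell\equiv1\bmod p$, no form in
$\cS_2(Y_{Q,m},\Eb)_{\m_Q}$ is new at $\ell\in Q$. So the source and target of $\st$ have
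the same rank. By (1) it is a split injection, and (2) follows.

By Lemma~\ref{lem:descent}, an eigenform for $\rhobar$ with $W_f=0$ is zero. By Nakayama's
lemma this gives (3). Finally, an element of $M_Q^\square$ vanishes if it is killed by every
eigenform over $\Eb$, for every value of the framing variables. So (4) follows from
Lemma~\ref{lem:classical}(1).
\end{proof}

\subsection{Modularity lifting in weight two}
Let $e=\dim H^1(G_{\Q,\Sigma_p},\ad\rhobar(1))$, and put
$$R_\infty=\Big(\widehat{\bigotimes}_{v\in\Sigma_p}R_v\Big)[[z_1,\dots,z_{e-2}]].$$
For every $n$, there is a set $Q_n$ as above, consisting of $e$ primes congruent to $1$
modulo $p^n$, such that $R_{Q_n}^\square$ is a quotient of $R_\infty$. We recall why, since
we have not fixed the determinant. By the Greenberg--Wiles formula, it suffices to kill the
dual Selmer group. This consists of the classes in $H^1(G_{\Q,\Sigma_p},\ad\rhobar(1))$
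whose diagonal entry belonging to $\beta_\ell$ vanishes on $\Frob_\ell$, for all
$\ell\in Q_n$. We are free to exchange the two eigenvalues. So, given a non-zero class, we
need an element of $G'=G_{\Q(\zeta_{p^n})}$ with distinct eigenvalues on which one of the
two diagonal entries is non-zero. If the trace zero part of the class is non-zero, this is
the usual argument (see the proof of~\cite[Proposition~3.2.5]{Kis09}). A non-zero scalar
class restricts to a non-zero homomorphism $G'\to k$. By (TW) and Dickson's classification,
$\rhobar(G')$ has no quotient of order $p$. So this homomorphism is non-zero on
$G'\cap\ker\rhobar$, and hence somewhere on each coset of that group.

Choose surjections $R_\infty\to R_{Q_n}^\square$, and patch the modules $M_{Q_n}^\square$
along an ultrafilter, as in~\cite{Sch18}. By Lemma~\ref{lem:aux}(2), we obtain a finite
$R_\infty$-module $M_\infty$ and a surjection $R_\infty\to R_\emptyset^\square$ such that:
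\begin{itemize}
\item $M_\infty$ has depth at least $4|\Sigma_p|+e$, being free over the ring of diamond
operators and framing variables;
\item $M_\infty\otimes_{R_\infty}R_\emptyset^\square=M_\emptyset^\square$;
\item for each $c$, and all $n$ in a set belonging to the ultrafilter,
$M_\infty/\m^c\simeq M_{Q_n}^\square/\m^c$ as $R_\infty$-modules, compatibly with the maps
to $M_\emptyset^\square/\m^c$.
\end{itemize}
Here $\m$ is the maximal ideal of $R_\infty$. The maps $\MM\to M_{Q_n}^\square$ patch to a
map $\MM\to M_\infty$.

\begin{theorem}\label{thm:patch}
The map $\MM\otimes_{R_p}R_\infty\to M_\infty$ is an isomorphism.
\end{theorem}

\begin{proof}
It is surjective by Lemma~\ref{lem:aux}(3) and Nakayama's lemma. The ring
$R_\infty^{(i)}=R_p^{(i)}\otimes_{R_p}R_\infty$ is reduced by (A), and is equidimensional of
dimension $4|\Sigma_p|+e$. Since $R_\infty$ is flat over $R_p$, the module
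$\MM\otimes R_\infty$ embeds in $\bigoplus_iR_\infty^{(i)}[1/p]^{n_i}$. So each of its
associated primes $\mathfrak q$ is a minimal prime of a unique $R_\infty^{(i)}$, and by
Lemma~\ref{lem:family}(2) its length at $\mathfrak q$ is at most $d_i$. It suffices to show
that $M_\infty$ has length at least $d_i$ at $\mathfrak q$, for then the kernel has no
associated primes.

The prime $\mathfrak q$ corresponds to a choice of local component at each $v\in\Sigma_p$.
Under (TW), for any de Rham lift of $\det\rhobar$ and any choice of components of the local
rings with that determinant (potentially semistable of regular weight at $p$), there is a
lift of $\rhobar$ unramified outside $\Sigma_p$ which lies on these components
\cite[Theorem~1.1.1]{EGPZ}. In weight two this goes back to~\cite{Sno}. Each of our
components has constant determinant on inertia. There is a unique global character with
these restrictions to inertia, and it lifts $\det\rhobar$. Each component meets the locus
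where the determinant is this character, because it is stable under residually trivial
unramified twists and $p$ is odd. So we obtain a global lift $\rho$ on the chosen
components. Being of weight two, it is modular~\cite{KW,Kis09,Sno}.

Let $x$ be the resulting point of $R_\infty/\mathfrak q$. The local components of a cuspidal
automorphic representation are generic, so $x$ is a regular point of
$\bigcup_i\Spec R_\infty^{(i)}$ \cite[\S1.2]{All}. The module $M_\infty$ is maximal
Cohen--Macaulay on this union, and so is free at $x$. Its fibre at $x$ is dual to the space
of eigenforms for $\rho$. By Lemmas~\ref{lem:classical}(2) and~\ref{lem:family}(2), this has
dimension at least $d_i$.
\end{proof}

\begin{corr}\label{cor:forms}
Let $A$ be a finite coefficient ring.
\begin{enumerate}
\item Let $\rho$ lift $\rhobar$ to $A$ and be unramified outside $\Sigma_p$. Then
$(\rho|G_p,W)$ is $m$-admissible if and only if $W=W_f$ for an eigenform
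$f\in\cS_2(X_m,A)$ for $\rho$.
\item Let $R_\infty\to A$ be a map inducing the lift $r$ at $p$, and let $(r,W_1)$ and
$(r,W_2)$ be $m$-admissible. For some $Q=Q_n$, there are $R_\infty$-linear maps
$M_Q^\square\to A$ whose restrictions to $M_Q$ are eigenforms $f_1,f_2\in\cS_2(X_{Q,m},A)$,
with the same eigenvalues, and with $W_{f_i}=W_i$.
\item In \emph{(2)}, suppose given $A\to A'$ such that $R_\infty\to A'$ factors through
$R_\emptyset^\square$, and so defines a lift $\rho$. Then the image of $f_i$ over $A'$ is
$\st$ of an eigenform for $\rho$.
\end{enumerate}
\end{corr}

\begin{proof}
By the theorem, for any map $R_\infty\to A$ the admissible $W$ correspond to the
$R_\infty$-linear maps $M_\infty\to A$. In (1), these are the $R_\emptyset$-linear maps
$M_\emptyset\to A$, that is, the eigenforms for $\rho$. By the theorem and faithful
flatness, $\MM$ is finite over $R_p$. So, given $c$ with $\m^cA=0$, we may choose $n$ such
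that $M_\infty/\m^c\simeq M_{Q_n}^\square/\m^c$ is also compatible with the maps from $\MM$.
Every Hecke operator acts on $M_{Q_n}^\square$ through an element of $R_\infty$. This gives
(2) and (3).
\end{proof}

By Lemma~\ref{lem:descent}(1), part (1) holds without assuming that $\OL$ is large. Call
$\rbar:G_p\to\GL_2(k)$ \emph{global} if, after enlarging $k$, it is the restriction of a
representation satisfying (TW). This property is preserved by twisting by $\eps$.

\begin{corr}\label{cor:level}
Let $r$ be a lift of a global $\rbar$ to a finite coefficient ring $A$. Let $W\in\FF_m(A)$
and $m'\ge m$. If $(r,W)$ is $m'$-admissible, then it is $m$-admissible.
\end{corr}

\begin{proof}
Enlarge $\OL$, patch at level $m'$, and extend $R_p\to A$ to $R_\infty$.
Corollary~\ref{cor:forms}(2) gives an $R_\infty$-linear map $M_Q^\square\to A$ whose
restriction to $M_Q$ is an eigenform $f$ with $W_f=W$. By Lemma~\ref{lem:descent}(2), $f$
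comes from $X_{Q,m}$. So the map factors through the module $M_Q^\square$ of level $m$. Now
apply Lemma~\ref{lem:aux}(4) at level $m$.
\end{proof}

\section{Hodge--Tate sections}

The Weil pairing with $P_i$ is a homomorphism $\mathcal E[p^m]\to\mu_{p^m}$. Pulling back
$dt/t$ gives a section $h_i$ of $\omega_{\mathcal E[p^m]}=\omega/p^m$. On the Tate curve,
with the appropriate sign for the pairing, $\zeta_{p^m}$ gives $0$ and $q^{1/p^m}$ gives
$dt/t$. So $h_i$ extends over the cusps, and its expansion at $g$ is the constant
$$c_i(g)=g_{2i}\in\Z/p^m.$$
For each $g$, one of $c_1(g)$ and $c_2(g)$ is a unit. Hence a form killed by both $h_1$ and
$h_2$ is zero. The two sections generate $\omega/p^m$ on the ordinary locus, in which we
include the cusps.

Let $f$ be a form over a ring killed by $p^m$. An isogeny $\phi$ of degree prime to $p$
satisfies $\phi^*h_i=\deg(\phi)h_i$. Therefore
\begin{equation}\label{eq:twist}
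W_{h_if}=c_iW_f,\qquad T_\ell(h_if)=\ell\,h_iT_\ell f,\qquad
S_\ell(h_if)=\ell^2h_iS_\ell f.
\end{equation}
In particular, $f$ is an eigenform for $\rho$ if and only if $h_1f$ and $h_2f$ are
eigenforms for $\rho\otimes\eps$.

\begin{lemma}\label{lem:divide}
Let $D$ be a finite flat $\OL$-algebra, and let $m\ge2$. Let
$f_1,f_2\in\cS_2(X_{Q,m},D/p^m)$ be eigenforms with the same eigenvalues, such that
$W_{f_i}=c_iW$ for some $W\in\FF_m(D/p^m)$. Then there is a form
$f\in\cS_1(X_{Q,m},D/p^{m-1})$ with $h_if\equiv f_i\bmod p^{m-1}$ for $i=1,2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:expansion}, the forms $h_2f_1$ and $h_1f_2$ have the same expansions, so they
are equal. Hence on the ordinary locus there is a unique section $f^\circ$ of
$\omega(-C)\otimes D/p^m$ with $h_if^\circ=f_i$.

Consider the local ring of $X_{Q,m}$ at a supersingular point. Trivialize $\omega$, and let
$J$ be the ideal generated by lifts of $h_1$ and $h_2$. We claim that $p\in J$. Let $v$ be a
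discrete valuation dominating this ring. By~\cite[Th\'eor\`eme~II.1.1]{Far}, the cokernel of
the linearized Hodge--Tate map of a $p$-divisible group over the integers of a complete
algebraically closed extension of $\Q_p$ is killed by $p^{1/(p-1)}$. Hence
$v(J)\le v(p)/(p-1)\le v(p)/2$. Thus $p$ is integral over $J^2$. In a regular ring, the
integral closure of the square of an ideal with two generators lies in that ideal, by the
Brian\c con--Skoda theorem~\cite{LS}. This proves the claim.

Write $p=u_1h_1+u_2h_2$ near the supersingular point. Then $u_1f_1+u_2f_2$ extends
$pf^\circ$ across it. So $pf^\circ$ extends to a global section $f'$. Its reduction modulo
$p$ vanishes on the ordinary locus, hence everywhere. The sequence
$$0\to D/p^{m-1}\xrightarrow{\ p\ }D/p^m\to D/p\to0$$
is exact, so $f'=pf$ for a form $f$ over $D/p^{m-1}$. This form restricts to
$f^\circ\bmod p^{m-1}$ on the ordinary locus, and so has the required property.
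\end{proof}

\section{From weight two to weight one}

\begin{df}
Let $r:G_p\to\GL_2(B)$ be a representation over a coefficient ring, and let
$W\in\FF_s(B)$. The pair $(r,W)$ \emph{has weight one} if, for all $m\ge s$ and $i=1,2$, the
pair $(r\otimes\eps,c_iW)$ is $m$-admissible over every finite quotient of $B/p^m$.
\end{df}

This is a purely local condition. It is preserved by maps of coefficient rings and by
conjugation under $\GL_2(\OL)$, and is unaffected by enlarging $\OL$.

\begin{prop}\label{prop:transfer}
Let $B$ be reduced and $\OL$-flat, and let $(r,W)$ have weight one. Let $B\to A$ be a map of
coefficient rings. Let $\rho:G_{\Q}\to\GL_2(A)$ be unramified outside $\Sigma_p$, with
$\rho|G_p=r\otimes_BA$ and with $\rhobar$ satisfying \emph{(TW)}. Then there is an eigenform
$f\in\cS_1(X_s,A)$ for $\rho$ such that $W_f$ is the image of $W$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:descent}(1), such a form is unique, and we may enlarge $\OL$. By
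uniqueness and the theorem on formal functions, we may assume that $A$ is finite. Choose
$m\ge\max(s,2)$ with $p^{m-1}A=0$, and patch at level $m$ for $\rhobar\otimes\eps$.

The representation $r\otimes\eps$ makes $B$ an $R_p$-algebra, and $\rho\otimes\eps$ gives a
map $R_\infty\to R_\emptyset^\square\to A$. Together they give a map
$$B\,\widehat\otimes_{R_p}R_\infty\to A.$$
The source is reduced and $\OL$-flat by (A). By (B), the map factors through a quotient $D$
which is finite and flat over $\OL$.

Apply Corollary~\ref{cor:forms}(2) to the map $R_\infty\to D/p^m$ and to $W_i=c_iW$. Apply
Lemma~\ref{lem:divide} to the two resulting forms, and let $f_Q\in\cS_1(X_{Q,m},A)$ be the
image of the form which it produces. By Corollary~\ref{cor:forms}(3),
$$h_if_Q=\st f_i',$$
where $f_i'\in\cS_2(X_m,A)$ is an eigenform for $\rho\otimes\eps$ with $W_{f_i'}=c_iW$.

The $h_i$ are pulled back from $X_m$. So $f_Q$ is invariant under $\Delta_Q$, and descends
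along the \'etale map to $Y_{Q,m}$. For the same reason, multiplication by $h_i$ commutes
with the trace to $X_m$. By Lemma~\ref{lem:aux}(1), a unit multiple $f$ of the trace of
$f_Q$ satisfies $h_if=f_i'$. By~\eqref{eq:twist}, $f$ is an eigenform for $\rho$ with
$W_f=W$. By Lemma~\ref{lem:descent}(2), it comes from $X_s$.
\end{proof}

The property of having weight one can be checked on a dense set of points.

\begin{lemma}\label{lem:dense}
Let $B$ be reduced and $\OL$-flat, let $r$ be a lift to $B$ of a global $\rbar$, and let
$W\in\FF_s(B)$. Suppose that $(r_x,W_x)$ has weight one at all points $x$ above a Zariski
dense set of maximal ideals of $B[1/p]$. Then $(r,W)$ has weight one.
\end{lemma}

\begin{proof}
Let $A$ be a finite quotient of $B/p^m$. By (B), after enlarging $\OL$, the map $B\to A$
factors through a subring $B'\subset\OL^h$, whose $h$ projections are points where the
hypothesis holds, and which contains $p^c\OL^h$ for some $c$. Consider a relation of level
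$m+c$. Its value on $(r\otimes\eps,c_iW)$ lies in $\Ob\otimes B'/p^{m+c}$, and vanishes in
$(\Ob/p^{m+c})^h$. Since $p^{m+c}\OL^h\subset p^mB'$, it vanishes in $\Ob\otimes A$. So the
pair is $(m+c)$-admissible over $A$. Over $A$ we have $c_iW\in\FF_m(A)$, and
Corollary~\ref{cor:level} shows that the pair is $m$-admissible.
\end{proof}

\subsection{Theta series}
Fix $K$, $\chi_0$ and $s$ as in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:theta}
Let $\chi:K^\times\to\OL^\times$ have finite order. Then the reduction of $\Ind\chi$ is
global. Every element of $\WW_s(\Ind\chi)$ has a non-zero multiple in $\FF_s(\OL')$ for some
finite extension $\OL'$, unless it is zero. If $W\in\WW_s(\Ind\chi)\cap\FF_s(\OL)$, then
$(\Ind\chi,W)$ has weight one.
\end{lemma}

\begin{proof}
Choose an imaginary quadratic field $L\not\subset\Q(\zeta_p)$ with $L\otimes\Q_p\simeq K$,
and an odd prime different from $p$ which splits in $L$. By the Grunwald--Wang theorem,
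there is a character $\xi$ of $G_L$ of finite order which restricts to $\chi$ above $p$, is
ramified and quadratic at one place above the auxiliary prime, and is trivial at the other.
Enlarge $\OL$ to contain its values. Let $\rho'$ be the representation of $G_{\Q}$ induced
from $\xi$, so that $\rho'|G_p=\Ind\chi$. The reductions of $\xi$ and of its conjugate
remain distinct on $G_{L(\zeta_p)}$, because of the auxiliary prime. So $\rhobar'$ satisfies
(TW).

By Hecke's theorem, $\rho'$ comes from a theta series of weight one. We work at the tame
level attached to $\rhobar'$ and to a set containing the primes other than $p$ where $\rho'$
ramifies. By Lemma~\ref{lem:classical}(2), any $W\in\WW_s(\Ind\chi)$ equals $W_\theta$ for
an eigenform $\theta$ for $\rho'$ over $\Eb$. This gives the second claim. If
$W\in\FF_s(\OL)$, then $\theta$ is defined over $\OL$ by Lemma~\ref{lem:descent}(1).
By~\eqref{eq:twist}, $h_i\theta$ is an eigenform of weight two for $\rho'\otimes\eps$ over
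$\OL/p^m$, and $W_{h_i\theta}=c_iW$. Now apply Corollary~\ref{cor:forms}(1).
\end{proof}

Let $\Lambda$ be the completed group algebra over $\OL$ of the pro-$p$ completion of
$K^\times/\OL_K^\times$. Let $\chi^{\univ}:K^\times\to\Lambda^\times$ be the product of
$\chi_0$ with the tautological character.

\begin{lemma}\label{lem:vector}
After enlarging $\OL$, there is an element $W^{\univ}\in\FF_s(\Lambda)$, non-zero modulo
$\m_\Lambda$, whose specialization at each character $\chi$ of finite order lies in
$\WW_s(\Ind\chi)$.
\end{lemma}

\begin{proof}
Suppose that $K$ is a field. Since $p$ is odd, the tautological character is the composite
of the norm with an unramified character $\mu:\Q_p^\times\to1+\m_\Lambda$. By the choice
of $s$ and Lemma~\ref{lem:theta}, after enlarging $\OL$ there is an element
$W_0\in\WW_s(\Ind\chi_0)\cap\FF_s(\OL)$ which is non-zero modulo $\varpi$. Take
$W^{\univ}(j,g)=\mu(p)^{-j}W_0(j,g)$.

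Suppose that $K$ is split, and write $\chi^{\univ}=(\mu_1,\mu_2)$. By the choice of $s$,
both characters are trivial on $1+p^s\Z_p$. With $(a,b)=(1,0)g^{-1}$, put
$$W'(j,g)=\mu_1(\det g)\,\mu_2(p)^{-j}\sum_t(\mu_1/\mu_2)(t)\otimes\psi(-b/t)
\ \in\ \Lambda\otimes Z_s.$$
The sum is over the finitely many $t\in\Q_p^\times/(1+p^s\Z_p)$ with $v_p(t)\le s$ and
$p^jt\in a+p^s\Z_p$. At a character of finite order, this is the function which arises from
the Whittaker function
$$w(\gamma)=\mu_1(\det\gamma)\,|\det\gamma|^{1/2}\int_{\Q_p^\times}\int_{\Q_p}
\varphi\big((t,y)\gamma\big)\,\psi(-y/t)\,(\mu_1/\mu_2)(t)\,dy\,d^\times t$$
of~\cite[\S3]{JL}. Here $\varphi$ is $p^s$ times the characteristic function of
$(1,0)+p^s\Z_p^2$, and $\Z_p$ and $1+p^s\Z_p$ have volume one. We have $W'(0,1)=1$.
Replacing $t$ by $t/u$ shows that
$$W'(j,\diag(u,1)g)=\mu_2(u)\,\sigma_uW'(j,g).$$
The elements $\eta\in\OL\otimes Z_s$ with $\sigma_u\eta=\mu_2(u)\eta$ for all $u$ form a
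saturated submodule of rank one. Take $W^{\univ}=\eta W'$ for a generator $\eta$.
\end{proof}

A character $\chi:K^\times\to B^\times$ as in Theorem~\ref{thm:main} is the same as a map
$\Lambda\to B$. Let $W_\chi\in\FF_s(B)$ be the image of $W^{\univ}$.

\subsection{Modularity in weight one}

\begin{theorem}\label{thm:local}
Let $B$, $r$ and $\chi$ be as in Theorem~\ref{thm:main}, and suppose that $\rbar$ is global.
Then $(r,W_\chi)$ has weight one.
\end{theorem}

\begin{proof}
\emph{The induced lattice.} The characters of finite order are Zariski dense in
$\Spec\Lambda[1/p]$. By Lemmas~\ref{lem:theta}, \ref{lem:vector} and~\ref{lem:dense}, the
pair $(\Ind\chi^{\univ},W^{\univ})$ has weight one. Hence so does $(\Ind\chi,W_\chi)$, for
any $\chi$.

\emph{Other lattices.} Suppose that $B=\OL$ and that $r\otimes E$ is semisimple. Then $r$ is
a lattice $\LL$ in $(\Ind\chi)\otimes E$. Let $\LL_0$ be the induced lattice, scaled so that
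$\LL_0\subset\LL$ and $\LL/\LL_0\simeq\OL/\varpi^n$. We may assume that $n\ge1$. The image
of $\varpi^n\LL$ in $\LL_0/\varpi$ is a stable line. Since $p$ is odd, $\LL_0/\varpi$ is
semisimple, so this line has a stable complement. Therefore $\LL$ has a basis $e_1,e_2$ such
that $\LL_0=\langle e_1,\varpi^ne_2\rangle$ and such that
$\langle e_1,\varpi^{n+1}e_2\rangle$ is stable.

In this basis, the lower left entry of $r$ is divisible by $\delta=\varpi^{n+1}$. Consider
the representation $r_\delta$ over $B_\delta$ of \S\ref{sec:lattice}. At an $\OL$-point with
$t\in\varpi^n\OL^\times$, it is the matrix of $r$ in the basis $e_1,te_2$ of $\LL_0$. Such
points are dense, because $B_\delta[1/p]$ is a domain of dimension one. The reduction of
$r_\delta$ is $\LL_0/\varpi$, which is global by Lemma~\ref{lem:theta} for $\chi_0$. By the
first case and Lemma~\ref{lem:dense}, $(r_\delta,W_\chi)$ has weight one. By
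Lemma~\ref{lem:lattice}, applied to $r\otimes\eps$ and $c_iW_\chi$, so does $(r,W_\chi)$.

\emph{Non-semisimple points.} Suppose that $B=\OL$ and that $r\otimes E$ is not semisimple.
Since $r(I_p)$ is finite, $r$ is the twist by a character $\mu$ of an unramified
representation which, in some basis, sends Frobenius to
$\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$. Then $K$ is split and
$\chi=(\mu,\mu)$. Deform this matrix to
$\left(\begin{smallmatrix}1+t&y\\0&1\end{smallmatrix}\right)$ over $\OL[[t]]$, and deform
$\chi$ accordingly. The previous case applies at all points with $t\ne0$. Now use
Lemma~\ref{lem:dense} and put $t=0$.

\emph{The general case.} We have shown that $(r,W_\chi)$ has weight one at every point
of $B$. Apply Lemma~\ref{lem:dense} once more.
\end{proof}

Theorem~\ref{thm:main} now follows. Indeed, $\rbar=\rhobar|G_p$ is global, so
Theorem~\ref{thm:local} and Proposition~\ref{prop:transfer} give an eigenform
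$f\in\cS_1(X_s,A)$ for $\rho$ such that $W_f$ is the image of $W^{\univ}$. By
Lemma~\ref{lem:vector}, $f$ is non-zero modulo $\m_A$.

\subsection{Proof of Theorem~\ref{thm:torsion}}
As in the construction of non-liftable forms in~\cite[\S4]{Cal}, we use a kind of
ramification which no classical form of weight one can have.

Enlarge $\OL$, and write the semisimplification of $r\otimes E$ as $\Ind\chi$. Since $\rbar$
is semisimple, it is isomorphic to the reduction of $\Ind\chi$. By Lemma~\ref{lem:theta},
$\rbar=\rhobar|G_p$ for some $\rhobar$ satisfying (TW). By Theorem~\ref{thm:local},
$(r,W_\chi)$ has weight one.

Apply the Chebotarev density theorem to complex conjugation. This gives a prime
$\ell\equiv-1\bmod p$ at which $\rhobar\otimes\eps$ is unramified, with Frobenius
eigenvalues $-1$ and $1$. Include $\ell$ in $\Sigma$. In a suitable basis, there is a tamely
ramified local lift at $\ell$ given by
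$$\Frob_\ell\longmapsto\begin{pmatrix}\ell&0\\0&1\end{pmatrix},\qquad
\tau\longmapsto\begin{pmatrix}1&p\\0&1\end{pmatrix},$$
where $\tau$ generates tame inertia. Let $m=\max(s,n+1)$, enlarge $\OL$ again, and patch at
level $m$ for $\rhobar\otimes\eps$. Choose a map $R_\infty\to\OL$ which gives this lift at
$\ell$ and $r\otimes\eps$ at $p$.

Corollary~\ref{cor:forms}(2) gives eigenforms $f_1,f_2$ over $\OL/p^m$ on some $X_{Q,m}$,
with $W_{f_i}=c_iW_\chi$. One of them is non-zero modulo $\varpi$, so the corresponding map
$M_Q^\square\to\OL/p^m$ is surjective. Hence $R_\infty\to\OL/p^m$ factors through
$R_Q^\square$. Write the resulting global representation as $\rho\otimes\eps$. Then
$\rho|G_p\simeq r\bmod p^m$. By Lemma~\ref{lem:divide}, \eqref{eq:twist} and
Lemma~\ref{lem:descent}(2), there is a weight one eigenform $f$ over $\OL/p^n$ on $X_{Q,s}$
with $W_f=W_\chi$, whose Galois representation is $\rho\bmod p^n$. We take $N_n=NQ$.

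Suppose that the eigenvalues of $f$ were congruent modulo $p^n$, at almost all primes, to
those of a classical eigenform of weight one. Since $\rhobar$ is absolutely irreducible,
$\rho\bmod p^n$ would be the reduction of a representation over $\Ob$ with finite image. The
image of $\tau$ would then be a matrix of finite order which is congruent to $1$ modulo $p$
but not modulo $p^2$. There is no such matrix, because $p$ is odd. \qed

\end{document}
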